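\documentclass[prl,aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal string localization for Wigner's infinite spin representations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Massless particles of infinite spin can be localized along space-like
half-lines but not in bounded regions. We close the gap between these two
facts, for bosons and fermions in every dimension $d\geq3$. We construct
covariant fields on space-like and light-like strings whose commutators decay
like $e^{-h(r)}$ in the distance of the end points, even if the strings cross.
For regular rates $h$ this is possible if and only if
$\int^\infty h(r)r^{-3/2}dr<\infty$. An open region carries infinite spin
states if and only if it is unbounded, and we find the optimal decay for every
such region. Finally, strictly local operators cannot create an infinite spin
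particle, whether or not the Bisognano-Wichmann property holds.
\end{abstract}

\maketitle

The massless representations of infinite spin in Wigner's classification
\cite{Wig1} have positive energy, yet no Wightman field connects them with the
vacuum \cite{Y}. Brunetti, Guido and Longo \cite{BGL} showed that they do
contain a total set of vectors localized, in the modular sense, in any
space-like cone. Mund, Schroer and Yngvason \cite{MSY1} then found fields
$\Phi(x,e)$, for $d=4$ and integer helicities, that commute when the space-like
strings $x+\mathbb R^+e$ are space-like separated. Their sequel \cite{MSY2}
treats bosons in $d=3,4$ and includes fields that need no smearing in $e$, which
are localized in space-like half-cylinders. Closed expressions and tensor
versions are given in \cite{Koe,Reh}. In the opposite direction, Longo,
Morinelli and Rehren \cite{LMR} proved, for all $d\geq3$ and both statistics,
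that no state is localized in a bounded region. They also excluded infinite
spin from interacting local theories with the Bisognano-Wichmann property
\cite{BW}, and showed by an example that a continuum of such representations can
occur without it.

These results leave three questions. Exactly which regions carry infinite spin
states? If the string cannot be cut off, how fast can it fade? Can a particle
with a sharp Pauli-Lubanski parameter occur in a local theory that violates the
Bisognano-Wichmann property? This Letter answers all three. The construction of
\cite{MSY1} is extended to all dimensions, both statistics and light-like
strings, and the fields are made almost local at the best possible rate.

Several ingredients are borrowed. The description of states by a pair $(p,k)$ is
Wigner's \cite{Wig2}, see also \cite{GV}. The exponential intertwiner and its
bound for complex space-like directions come from \cite{ST,Koe,Reh}, and the
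freedom to multiply it by a function of $p\cdot e$ from \cite{MSY2}. For
space-like strings, $d=4$ and integer helicities, properties (P1)--(P3) below
are therefore known in substance. Light-like strings were used for finite spin
in \cite{GMV}. The infinite products are those of Ingham \cite{Ing}, and the
scaling of the Pauli-Lubanski parameter is already the obstruction in
\cite{Y,LMR}. The main new step is an infrared estimate: decay of the commutator
forces the wave function to vanish at zero momentum at a definite rate.
Modular localization and four classical theorems, labelled (a)--(d), are
recalled in the appendix.

We first fix the representations. The metric is $(+,-,\dots,-)$ and $\mathcal L$
is the two-fold spin covering of the proper orthochronous Lorentz group. The
mantle $\partial V^+$ of the forward cone, without its apex, carries the measure
$d\mu(p)=d\mathbf p/2|\mathbf p|$. Put $\bar p=(1,0,\dots,0,1)$ and
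$\bar k=(0,\pm\kappa,0,\dots,0)$ with $\kappa>0$; the sign matters only for
$d=3$. For $g\in\mathcal L$ we always write $p=g\bar p$ and $k=g\bar k$. The
little group $\mathcal E$ of $\bar p$ is generated by ${\rm Spin}(d-2)$ and the
null rotations $T_c$, $c\in\mathbb R^{d-2}$, with
$T_c\bar k=\bar k\pm\kappa c_1\bar p$. The boosts $\Lambda(t)$ in the
$(0,d-1)$-plane satisfy $\Lambda(t)\bar p=e^t\bar p$ and
$\Lambda(t)T_c\Lambda(-t)=T_{e^tc}$.

Let $\mathcal E_0\subset{\rm Spin}(d-2)$ be the stabilizer of $\bar k$, let
$\sigma$ be an irreducible real orthogonal representation of $\mathcal E_0$ on a
space $\mathfrak s$, and let $\varepsilon=\pm1$ be its value on the rotation by
$2\pi$. The one-particle space $\mathcal H$ consists of the functions
$\psi:\mathcal L\to\mathfrak s\otimes\mathbb C$ with
\begin{equation}\label{equiv}
\psi(g\theta T_c)=e^{\pm i\kappa c_1}\sigma(\theta)^{-1}\psi(g),
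\qquad\theta\in\mathcal E_0,
\end{equation}
that are square integrable for $d\mu(p)d\nu_p(k)$. Here $\nu_p$ is the
normalized invariant measure on the sphere of classes $k$ mod $p$, which is a
point if $d=3$. The representation is
\begin{equation}\label{rep}
(U(a,\Lambda)\psi)(g)=e^{ip\cdot a}\psi(\Lambda^{-1}g).
\end{equation}
For $d\leq4$, $\sigma$ is just the sign $\varepsilon$ and $U$ is irreducible. In
general $U$ is irreducible or describes a particle together with its
antiparticle, and every irreducible infinite spin representation occurs in this
way.

It is sometimes convenient to collect the values $\psi(gb)$, $b\in\mathcal E$,
into one vector $\Psi(g)$ of the little Hilbert space. Then
\begin{equation}\label{mackey}
\Psi(gb)=D(b)^{-1}\Psi(g),\qquad D(T_c)=e^{ic\cdot Q},
\end{equation}
with $|Q|=\kappa$, and $\|\Psi(g)\|$ depends only on $p$. By Mackey's theory
every unitary representation with momenta on $\partial V^+$ has the form
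\eqref{rep}, \eqref{mackey} for some $D$, and $|Q|^2$ is its Pauli-Lubanski
operator.

On the Bose ($\varepsilon=1$) or Fermi ($\varepsilon=-1$) Fock space put
$\Phi(\psi)=a^*(\psi)+a(\psi)$. The (anti)commutator of $\Phi(\psi')$ and
$\Phi(U(a,\Lambda)\psi)$ is the number
\begin{equation}\label{comm}
\mathcal C_{\psi',\psi}(a,\Lambda)=\langle\psi',U(a,\Lambda)\psi\rangle
-\varepsilon\langle U(a,\Lambda)\psi,\psi'\rangle .
\end{equation}
A \emph{rate} is a nonnegative, nondecreasing function $h(r)$, $r>0$, that is
convex in $\log r$. The pair $\psi',\psi$ has \emph{decay $h$} if
\begin{equation}\label{decay}
|\mathcal C_{\psi',\psi}(a,\Lambda)|\leq{\rm const}\;e^{-h(|\mathbf a|)}
\end{equation}
for all $\mathbf a$, uniformly for $(a^0,\Lambda)$ in each compact set. A vector
$\psi$ has decay $h$ if the pair $\psi,\psi$ does. We put
\[
I_\gamma(h)=\int_1^\infty h(r)\,r^{-1-\gamma}dr,\qquad\gamma=\tfrac12,\,1 .
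\]

The fields carry a Lorentz index, which we describe next. Let $\Sigma$ be the
Dirac spinor representation, regarded as a real vector space. It splits into
subspaces $\Sigma_\pm$ on which $\Lambda(t)=e^{\pm t/2}$, and the projection
onto $\Sigma_-$ is invariant under the $T_c$. A \emph{polarization} is a map
$w:V=\Sigma^{\otimes N}\to\mathfrak s$, $N\geq0$, obtained by projecting onto
$\Sigma_-^{\otimes N}$ and applying a nonzero real $\mathcal E_0$-intertwiner.
It is onto, $(-1)^N=\varepsilon$, and
\begin{equation}\label{pol}
w\,\theta T_c=\sigma(\theta)w,\qquad w\,\Lambda(t)=e^{-Nt/2}w .
\end{equation}
Since ${\rm Spin}(d-2)$ acts faithfully on $\Sigma_-$, each of its irreducible
real representations occurs in some $\Sigma_-^{\otimes N}$. Hence polarizations
exist. Moreover, by the Peter-Weyl theorem, the functions
$\theta\mapsto w(\theta^{-1}v)$ on ${\rm Spin}(d-2)$, with $v\in V$ and $w$
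arbitrary, are total in the little Hilbert space. If $\sigma$ is trivial, $N=0$
gives a scalar field.

Now let $I_{1/2}(h)<\infty$. Below we choose a nondecreasing sequence $L_n$,
depending on $h$, with $\sum L_n^{-1/2}\leq1$. For $e\neq0$ with $e\cdot e=-1$
or $e\cdot e=0$ define
\begin{align}
F(\omega)&=e^{-i(\kappa+2)/\omega}\prod_{n\geq1}
\left(\frac{\sin(L_n^{-1/2}/\omega)}{L_n^{-1/2}/\omega}\right)^2,\label{F}\\
u(g,e)&=e^{i\pi N/4}\,F(p\cdot e)\,
\exp\Big(i\,\frac{k\cdot e}{p\cdot e}\Big)\,w\,g^{-1}.\label{u}
\end{align}
For a real test function $f\in C_c^\infty(\mathbb R^d,V)$, with
$\tilde f(p)=\int f(x)e^{ip\cdot x}dx$, the field is
\begin{equation}\label{field}
\Phi(f,e)=\Phi(\psi_{f,e}),\qquad\psi_{f,e}(g)=u(g,e)\tilde f(p).
\end{equation}
No smearing in $e$ is needed. The fields have the following properties, where
two fields may have different polarizations.
\begin{itemize}
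\item[(P1)] If $O_1,O_2$ are open balls such that $O_1+\mathbb R^+e_1$ and
$O_2+\mathbb R^+e_2$ are space-like separated, then $\Phi(f_1,e_1)$ and
$\Phi(f_2,e_2)$ (anti)commute for ${\rm supp}\,f_1\subset O_1$ and
${\rm supp}\,f_2\subset O_2$.
\item[(P2)] $U(a,\Lambda)\Phi(f,e)U(a,\Lambda)^{-1}=\Phi(f_{a,\Lambda},\Lambda e)$,
where $f_{a,\Lambda}(x)=\Lambda f(\Lambda^{-1}(x-a))$.
\item[(P3)] For each polarization the $\psi_{f,e}$ are total in $\mathcal H$
when ${\rm supp}\,f$ and $e$ are confined to arbitrarily small open sets. If
all polarizations are used, a single $e$ suffices. In either case the vacuum is
cyclic for these fields.
\item[(P4)] Every pair $\psi_{f',e'},\psi_{f,e}$ has decay $h$, whatever the
directions $e,e'$.
\end{itemize}

The next three statements show that this cannot be improved. For an open set
$G\neq\emptyset$ let $\hat G$ be the intersection of all wedges containing $G$
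(all of $\mathbb R^d$ if there is none), and let $\mathcal K(G)$ be the real
space of vectors localized in $G$ in the modular sense.
\begin{itemize}
\item[(A)] Let $I_{1/2}(h)=\infty$. No Hermitian field that is linear in $a^*$
and $a$ satisfies (P1), (P2), (P4) and the first assertion of (P3), even if it
is only a distribution in $x$ and in space-like $e$, and these properties are
understood after smearing in both.
\item[(B)] $\mathcal K(G)$ contains a nonzero vector of decay $h$ if and only if
\[
\text{$G$ is unbounded and $I_{1/2}(h)<\infty$,\quad or\quad
$\hat G$ contains a line and $I_1(h)<\infty$.}
\]
In these cases such vectors are total in $\mathcal H$. In particular,
$\mathcal K(G)$ is total if $G$ is unbounded and is zero otherwise.
\item[(C)] Let $U$ be any positive energy representation of
$\mathbb R^d\rtimes\mathcal L$, let $\varepsilon=\pm1$, and let $O$ be a ball.
Suppose that $\mathcal C_{\psi,\psi}(a,\Lambda)=0$ whenever $\Lambda O+a$ is
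space-like to $O$. Then the spectral measure of $|Q|$ in the component of $\psi$
with momenta on $\partial V^+$ is absolutely continuous on $(0,\infty)$. In
particular, $\psi$ is orthogonal to every irreducible infinite spin
subrepresentation.
\end{itemize}
Thus a string-localized commutator can decay like $\exp(-r^\beta)$ exactly for
$\beta<1/2$, and like $\exp(-\sqrt r/\log^\beta r)$ exactly for $\beta>1$.
Statement (C) applies to $\psi=A|0\rangle$ for every Hermitian local Bose or
Fermi operator $A$ in any Poincar\'e covariant theory with positive energy.

We begin the proofs with covariance. For real $\omega\neq0$ we have
$\overline{F(\omega)}=F(-\omega)$, and $F\neq0$ almost everywhere. From
$|\sin z/z|\leq e^{|{\rm Im}\,z|}\min\{1,|z|^{-1}\}$ we obtain
\begin{align}
|F(\omega)|&\leq|e^{-i\kappa/\omega}|&&({\rm Im}\,\omega\geq0),\label{Fup}\\
|F(\omega)|&\leq e^{(\kappa+4)|{\rm Im}(1/\omega)|}
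\min\{1,(L_n|\omega|^2)^n\}&&(\omega\in\mathbb C\setminus\{0\},\ n\geq1).
\label{Fsmall}
\end{align}
By \eqref{pol}, $\psi_{f,e}$ satisfies \eqref{equiv}, and
$\|wg^{-1}\|\leq{\rm const}\,|\mathbf p|^{N/2}$. So $\psi_{f,e}\in\mathcal H$.
The identity $u(\Lambda^{-1}g,e)=u(g,\Lambda e)\Lambda$ gives (P2).

For locality we show that
\begin{equation}\label{inK}
{\rm supp}\,f+\mathbb R^+e\subset W\quad\Longrightarrow\quad
\psi_{f,e}\in\mathcal K(W)
\end{equation}
for every wedge $W$. By covariance let $W=W_0=\{x^{d-1}>|x^0|\}$, so that
$e\in\overline{W_0}$. For $0\leq{\rm Im}\,z\leq\pi$ the imaginary part of
$\Lambda(z)x$ lies in $\overline{V^+}$ whenever $x\in\overline{W_0}$. Put
\[
\psi_z(g)=u(g,\Lambda(z)e)\,\Lambda(z)\int f(x)e^{ip\cdot\Lambda(z)x}dx ,
\]
which equals $U(\Lambda(z))\psi_{f,e}$ for real $z$. By partial integration the
integral decreases rapidly in $p$, locally uniformly in $z$.

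Write $\Lambda(z)e=e_1+ie_2$. Then $e_1\cdot e_2=0$ and
$e_1\cdot e_1=e\cdot e+e_2\cdot e_2\geq-1$. If $e_2\neq0$, then $p\cdot e_2>0$
for almost all $p$. Adding a real multiple of $p$ to $k$ does not change the
left side of the next equation, so we may assume $k\cdot e_2=0$. The metric is
negative semidefinite on $e_2^\perp$, hence $|k\cdot e_1|\leq\kappa$ and
\[
{\rm Im}\,\frac{k\cdot\Lambda(z)e-\kappa}{p\cdot\Lambda(z)e}
=\frac{(\kappa-k\cdot e_1)\,p\cdot e_2}{|p\cdot\Lambda(z)e|^2}\geq0 .
\]
With \eqref{Fup} this shows that the scalar factor in $u(g,\Lambda(z)e)$ has
modulus at most one. The same is clear if $e_2=0$. By dominated convergence
$\psi_z$ is norm continuous on the closed strip and analytic inside, so
$\Delta^{1/2}\psi_{f,e}=\psi_{i\pi}$.

The conjugation is $(J\psi)(g)=\overline{\psi(g^j)}$, where $j=\Lambda(i\pi)$ is
the reflection in the edge of $W_0$ and $g^j=\Lambda(i\pi)^{-1}g\Lambda(i\pi)$.
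The pair $(p,k)$ belonging to $g^j$ is $(-jp,jk)$. Using
$\overline{F(\omega)}=F(-\omega)$, the reality of $f$, $w$ and $g^j$, and
$w\Lambda(i\pi)^{-1}=e^{i\pi N/2}w$, we find
\[
(J\psi_{f,e})(g)=e^{-i\pi N/4}F(p\cdot je)
\exp\Big(i\,\frac{k\cdot je}{p\cdot je}\Big)\,
e^{i\pi N/2}\,w\,g^{-1}\Lambda(i\pi)\tilde f(jp)=\psi_{i\pi}(g).
\]
This proves \eqref{inK}. Space-like separated open convex sets lie in opposite
wedges, so (P1) follows from Eq.\ \eqref{twist} of the appendix.

For (P3) let $\phi$ be orthogonal to the vectors in question. By positivity of
the energy it is orthogonal to all their translates. Fourier transformation then
gives, for almost all $p$ and all $v\in V$,
\begin{equation}\label{fiber}
\int d\nu_p(k)\,\langle\phi(g),w(g^{-1}v)\rangle\,
e^{ik\cdot e/p\cdot e}=0 .
\end{equation}
If $e$ is fixed and $w$ is arbitrary, the totality of the polarizations gives
$\phi=0$. If $w$ is fixed, \eqref{fiber} holds for a countable dense subset of
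the allowed directions, and by continuity for all of them with $p\cdot e\neq0$.
Choose $k^0=0$, and let $\mathbf e_\perp$ be the part of $\mathbf e$ orthogonal
to $\mathbf p$. The vectors $\mathbf e_\perp/p\cdot e$ fill an open subset of
$\mathbf p^\perp$. The Fourier transform of a measure on a sphere is entire, so
$\langle\phi(g),w(g^{-1}v)\rangle=0$. As $w$ is onto, $\phi=0$. Cyclicity in
Fock space follows by induction on the particle number.

To obtain (P4) we must choose the $L_n$. We do this for both values of $\gamma$,
assuming $I_\gamma(h)<\infty$. After adding $\log(1+r)$ we may suppose that $h$
is unbounded. Let $r_n=\inf\{r\geq1:h(r)\geq n\}$. At most $h(r)$ of the $r_n$
are smaller than $r$, so $\sum r_n^{-\gamma}\leq\gamma I_\gamma(h)$. Choose
$n_1<n_2<\dots$ with
$\sum_n\min\{r_n^{-\gamma},r_{n_l}^{-\gamma}\}\leq2^{-l}$, and put
$L_n^{-\gamma}=\sum_l\min\{r_n^{-\gamma},r_{n_l}^{-\gamma}\}$. Then $L_n$ is
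nondecreasing, and
\[
\sum L_n^{-\gamma}\leq1,\qquad L_n\geq n^{1/\gamma},\qquad L_n/r_n\to0 .
\]
Taking $n=\lfloor h(r)\rfloor$, so that $r_n\leq r$, we get for every $C>0$ and
all large $r$
\begin{equation}\label{opt}
\inf_{n\geq1}(CL_n/r)^n\leq e^{1-h(r)} .
\end{equation}

Now let $\gamma=1/2$. By (P2) it suffices to treat $\Lambda=1$, with constants
that are uniform for $a^0,e,e'$ in compact sets and $f,f'$ in bounded sets of
test functions. Write
\[
\langle\psi_{f',e'},U(a)\psi_{f,e}\rangle
=\int d\mathbf p\;e^{-i\mathbf p\cdot\mathbf a}X(\mathbf p).
\]
Locally we may put $g=R\Lambda(\log|\mathbf p|)\theta$, where the rotation $R$
depends analytically on $\mathbf p/|\mathbf p|$ and
$\theta\in{\rm Spin}(d-2)$. Finitely many such charts suffice, and in each of
them $k$ is homogeneous of degree zero in $\mathbf p$. Then $X$ is the average
over $\theta$ of
\[
F(-p\cdot e')F(p\cdot e)
\exp\Big(i\,\frac{k\cdot e}{p\cdot e}-i\,\frac{k\cdot e'}{p\cdot e'}\Big)\,
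Y(\mathbf p,\theta),
\]
where $Y$ contains $e^{ip^0a^0}/2p^0$, the polarizations, $\tilde f'(-p)$ and
$\tilde f(p)$.

Fix a real $\mathbf p$ with $\delta=\min\{1,|p\cdot e|,|p\cdot e'|\}>0$, and
note that $\delta\leq C|\mathbf p|$. Consider the complex ball of radius
$\rho\leq c_0\delta$ about $\mathbf p$, with $c_0$ a small constant. On it all
factors are analytic, and $|Y|$ is bounded by the integrable function
$y(\mathbf p)=C|\mathbf p|^{-1}(1+|\mathbf p|)^{-d}$. The quantities
$1/p\cdot e$ and $k\cdot e/p\cdot e$, and their analogues for $e'$, differ from
their real values at the center by at most $C\rho/\delta^2$. For a derivative
$\partial$ along a unit vector, \eqref{Fsmall} and Cauchy's estimate give
\[
|\partial^nX(\mathbf p)|\leq y(\mathbf p)\,n!\,\rho^{-n}e^{C\rho/\delta^2}
\min\{1,(4L_n\delta^2)^n\}.
\]
Take $\rho=c_0\min\{n\delta^2,\delta\}$. If $n\delta\leq1$, the right side is at
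most $y\,(CL_n)^n$. If $n\delta>1$, it is at most $y\,(Cn^2)^n$, and
$n^2\leq L_n$. Hence
\begin{equation}\label{der}
|\partial^nX(\mathbf p)|\leq y(\mathbf p)\,(CL_n)^n .
\end{equation}
Using \eqref{Fsmall} with larger indices shows that each derivative of $X$
vanishes faster than any power of $\delta$ as $\delta\to0$. So $X$ is smooth on
all of $\mathbb R^{d-1}$. Integrating by parts $n$ times in the direction of
$\mathbf a$ and using \eqref{opt} proves (P4).

The existence part of (B) follows quickly. If $G$ is unbounded, let $e$ be a
limit direction of a sequence in $G$ tending to infinity. Every wedge containing
$G$ also contains $G+\mathbb R^+e$, so $e$ is space-like or light-like and can
be normalized as above. (If there is no such wedge, take any space-like $e$.) By
\eqref{inK}, (P3) and (P4), the vectors $\psi_{f,e}$ with
${\rm supp}\,f\subset G$ lie in $\mathcal K(G)$, are total, and have decay $h$.

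Suppose next that $\hat G$ contains a line and $I_1(h)<\infty$. We may take the
line to have a space-like direction $e$, parallel to the edge of every wedge
containing $G$. The boosts of these wedges fix $e$, so the proof of \eqref{inK}
works for them with any bounded, real, even $F$. Take the $L_n$ for $\gamma=1$.
Let $F_0$ be the convolution of the uniform probability densities on $[-1,1]$
and on all the intervals $[-1/L_n,1/L_n]$. It is supported in $[-2,2]$, and
$|F_0^{(l)}|\leq L_1\cdots L_l\leq L_n^l$ for $l\leq n$. In \eqref{u} use
$F(\omega)=F_0((|\omega|-\omega_0)/\eta)$ with $\omega_0>2\eta>0$.

On the support of $X$, $\delta$ is now bounded below. To estimate
$\partial^nX(\mathbf p)$ we may replace each factor $F$ by its Taylor polynomial
of degree $n$ at the relevant point. On a ball of radius $\rho=c_0n/L_n\leq c_0$
these polynomials are bounded by $e^{Cn}$, so Cauchy's estimate again gives
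\eqref{der}. Countably many such $F$ have no common zero on
$\mathbb R\setminus\{0\}$, so the argument for (P3) gives totality.

We turn to the infrared estimate on which the converse statements rest. Let
$\psi$ have decay $h$ with $I_{1/2}(h)=\infty$. By convexity
$h(r)/\log r\to\infty$. Smear $\psi$ over translations with a real test function
supported in a small ball. This enlarges $G$ by that ball, which does not affect
whether $\hat G$ contains a line. After replacing $h(r)$ by $h(r/2)$, all
$a$-derivatives of $\mathcal C=\mathcal C_{\psi,\psi}$ obey \eqref{decay}. It
suffices to show that the smeared vectors vanish.

Put $M_\Lambda(p)=\langle\Psi(g),\Psi(\Lambda^{-1}g)\rangle$, so that
$\langle\psi,U(a,\Lambda)\psi\rangle=\int d\mu(p)e^{ip\cdot a}M_\Lambda(p)$.
For $\ell=(1,\mathbf n)$, $|\mathbf n|=1$ and $\lambda>0$, Fourier inversion
gives
\begin{equation}\label{inv}
M_\Lambda(\lambda\ell)=\frac{-i}{(2\pi)^{d-1}}\int d\mathbf a\;
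e^{i\lambda\mathbf n\cdot\mathbf a}\,
(\partial_0-\mathbf n\cdot\nabla)\,\mathcal C((0,\mathbf a),\Lambda),
\end{equation}
because the differential operator removes the negative frequency part. At first
this holds almost everywhere, but the right side is continuous in $(p,\Lambda)$
and bounded in $p$. Thus the kernel $\langle\Psi(g),\Psi(g')\rangle$ agrees
almost everywhere with a continuous function. The mollifications of $\Psi$ on
$\mathcal L$ therefore form a locally uniform Cauchy sequence. So we may assume
that $\Psi$ is continuous and bounded, and then \eqref{inv} holds everywhere.

Fix $\ell$ and a rotation $R$ with $R\bar p=\ell$, and put
$\Psi_\lambda=\Psi(R\Lambda(\log\lambda))$. Let $M_c(\lambda)$,
$\lambda\in\mathbb R$, be the right side of \eqref{inv} for
$\Lambda=RT_cR^{-1}$. By \eqref{mackey},
\begin{equation}\label{ray}
M_c(\lambda)=\langle\Psi_\lambda,e^{ic\cdot Q/\lambda}\Psi_\lambda\rangle
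\qquad(\lambda>0).
\end{equation}
By the Paley-Wiener theorem there is a continuous $\chi$ of compact support with
$\int\chi(c)e^{ic\cdot q}dc=(\sin|q|/|q|)^{2d}$. Put $H=\int\chi(c)M_c\,dc$.
Since $|Q|=\kappa$,
\begin{equation}\label{H}
H(\lambda)=\|\Psi_\lambda\|^2
\Big(\frac{\sin(\kappa/\lambda)}{\kappa/\lambda}\Big)^{2d}\qquad(\lambda>0).
\end{equation}
On the other hand, \eqref{decay} and \eqref{inv} show that $H$ is smooth on
$\mathbb R$, with
\[
|H^{(n)}|\leq C\,m_n,\qquad m_n=\sup_{r\geq1}r^ne^{-h(r)/2},
\]
and $C$ independent of $n$. For $r\geq1$ let $s\geq0$ be a slope of $h/2$, as a
function of $\log r$, at the point $r$. Convexity gives $m_n\leq r^se^{-h(r)/2}$
for $n\leq s$, and $n=\lfloor s\rfloor$ yields
\begin{equation}\label{ostr}
\inf_{n\geq0}m_nr^{-n}\leq r\,e^{-h(r)/2}.
\end{equation}

By \eqref{H}, $H$ vanishes at the points $\kappa/\pi l$, $l=1,2,\dots$, and
hence to infinite order at $0$. If $I_1(h)=\infty$, then \eqref{ostr} and the
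Denjoy-Carleman theorem (b) give $H=0$ on every ray, so $\psi=0$. If $G$ is
bounded, every $\psi\in\mathcal K(G)$ has decay $h(r)=r$ by locality. This
recovers the result $\mathcal K(G)=\{0\}$ of \cite{LMR}.

In general we use the spacing of the zeros. The $l$-th of these points below
$\lambda>0$ is at distance at most $\pi l\lambda^2/\kappa$ from $\lambda$. The
remainder formula for interpolation at the first $n$ of them gives
$|H(\lambda)|\leq Cm_n(\pi\lambda^2/\kappa)^n$ for every $n$. By \eqref{ostr},
\begin{equation}\label{IR}
|H(\lambda)|\leq C\lambda^{-2}
\exp\Big(-\frac12\,h\Big(\frac{\kappa}{\pi\lambda^2}\Big)\Big)
\end{equation}
for small $\lambda>0$. The function $\log|\sin(\kappa/\lambda)|$ is integrable
near $0$. The substitution $r=\kappa/\pi\lambda^2$ turns the integral of
$h(\kappa/\pi\lambda^2)$ into a multiple of $\int^\infty h(r)r^{-3/2}dr$. Hence,
on every ray and for every $\lambda_0>0$,
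\begin{equation}\label{log}
\int_0^{\lambda_0}\log\|\Psi_\lambda\|\,d\lambda=-\infty .
\end{equation}
This property, like the continuity and boundedness of $\Psi$, is preserved by
Poincar\'e transformations.

Suppose now that $\psi\in\mathcal K(W_0)$ as well. For every $g$ and every $v$
in the little Hilbert space,
\begin{equation}\label{hardy}
t\mapsto\langle v,\Psi(\Lambda(-t)g)\rangle
\end{equation}
is the boundary value of a bounded analytic function on $0<{\rm Im}\,t<\pi$. To
see this, let $\phi_n\in\mathcal H$ approximate $v$ times the delta function at
$g\bar p$, with $\int\|\phi_n(p)\|d\mu$ bounded. The vectors $\psi$ and
$\Delta^{1/2}\psi=J\psi$ have the same pointwise bound. So the analytic
functions $\langle\phi_n,\Delta^{-it/2\pi}\psi\rangle$ are uniformly bounded on
both edges of the strip, and hence inside. On the real axis they converge to
\eqref{hardy}. The claim follows because $H^\infty$ is weak-$*$ closed.

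If $p$ lies on one of the two null rays fixed by the boosts, then
$\Lambda(-t)p=e^{\mp t}p$, and $\lambda=e^{\mp t}$ maps the strip onto a
half-plane. By \eqref{log} and (a), $\Psi$ vanishes on both rays. A general
wedge has the form
\begin{equation}\label{wedge}
W=\{x:\ \ell\cdot x>b,\ \ell'\cdot x<b'\}
\end{equation}
with non-proportional $\ell,\ell'\in\partial V^+$. We have shown that
$\psi\in\mathcal K(W)$ forces $\Psi=0$ on the rays of $\ell$ and $\ell'$.

To finish (B), let $\psi\in\mathcal K(G)$, where $\hat G$ contains no line. Then
the vectors $\ell,\ell'$ of the wedges containing $G$ span $\mathbb R^d$. As
$d\geq3$, either the $\ell$ or the $\ell'$ occupy at least two rays; say the
$\ell$, the other case being symmetric. The convex cone
$\Gamma=\{y:\inf_{x\in G}y\cdot x>-\infty\}$ contains all $\ell$ and all
$-\ell'$. So it has interior points, meets $V^+$, and is not contained in
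$\overline{V^+}$. Its interior is convex and dense in it, and therefore meets
$\partial V^+$ in a nonempty open cone $\Omega$.

Fix one $\ell'$ and remove its ray from $\Omega$. For every $\ell\in\Omega$ some
wedge \eqref{wedge} contains $G$, so $\Psi=0$ on $\Omega$. Fix one of these
wedges. Every orbit of its boosts on $\partial V^+$, except the ray of $\ell'$,
stays in $\Omega$ for a half-line of boost parameters. By the analyticity of
\eqref{hardy}, $\Psi$ vanishes on the whole orbit. Thus $\psi=0$, and (B) is
proved.

Statement (A) needs no modular localization. Let $e_0=(0,\mathbf e_0)$ be a unit
direction. Let $\psi$ and $\psi'$ be created by fields smeared over fixed small
neighborhoods of $(x,e)=(0,e_0)$ and $(0,-e_0)$. Both satisfy \eqref{log}. By
(P1), for $|a^0|\leq1$ the function $\mathcal C_{\psi',\psi}(a,1)$ is supported
within a bounded distance of a narrow cone about $-\mathbf e_0$. So
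$\mathbf n\cdot\mathbf a$ is bounded below on its support for all $\mathbf n$ in
an open set that does not depend on the test functions. For these $\mathbf n$,
Eq.\ \eqref{inv} for the pair $\psi',\psi$ shows that
$e^{ib\lambda}\langle\Psi'_\lambda,\Psi_\lambda\rangle$ is, for some real $b$,
the boundary value of a bounded analytic function in the upper half-plane. It
vanishes by \eqref{log} and (a). Hence $\langle\psi',E\psi\rangle=0$, where
$E\neq0$ is the spectral projection of the momentum for this open set of rays.
This contradicts (P3), by which both the $\psi$ and the $\psi'$ are total.

It remains to prove (C). We may restrict $U$ to the separable subspace generated
by $\psi$. We smear $\psi$ with the time derivative of a real test function of
compact support and enlarge $O$ accordingly. This removes the translation
invariant component, and the assertion for all such smeared vectors implies it
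for $\psi$.

The first step is to project onto mass zero, using Dyson's extra coordinate
\cite{Dy}. For fixed $\Lambda$ let $\mathcal C(a,s)$ be \eqref{comm} for the
pair $\psi$, $\cos(s\sqrt{P\cdot P})\psi$. It is smooth, even in $s$, and solves
the wave equation in $d+1$ dimensions. If $\mathcal C(a,0)$ vanishes on a wedge
$W$, then $\mathcal C$ vanishes to infinite order on $W\times\{0\}$. Every point
of $W\times\mathbb R$ lies in the double cone spanned by a time-like segment in
$W\times\{0\}$. (For $W_0$ take a segment parallel to the time axis, of nearly
maximal length, at large $a^{d-1}$.) By (d), $\mathcal C$ vanishes on
$W\times\mathbb R$. Every point space-like to the compact convex set
$\overline O-\Lambda\overline O$ lies in a wedge space-like to that set.
Averaging over $s$, we see that the massless component of $\psi$ again satisfies
the hypothesis of (C), with a slightly larger ball.

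So let $\psi$ be massless. Equations \eqref{inv} and \eqref{ray} and the
continuity of $\Psi$ hold as before, although $|Q|$ is now an operator. Fix a
ray, which after a rotation is that of $\bar p$. As $\mathcal C$ has compact
support in $\mathbf a$, each $M_c$ is entire of exponential type. We claim that
the type has a bound $\tau$ independent of $c$. Choose $t\geq0$ with
$e^t\geq|c|$, and let $M'$ belong to the vector $U(\Lambda(-t))\psi$. By
\eqref{ray}, $M_c(\lambda)=M'_{c'}(e^{-t}\lambda)$ with $c'=e^{-t}c$. Since
$|c'|\leq1$, the sets $\Lambda(-t)O$ and $T_{c'}\Lambda(-t)O$ lie in a ball of
radius $Ce^t$ about the origin. By \eqref{inv}, $M'_{c'}$ has type at most
$C'e^t$, which proves the claim. Also, $\mathcal C$ is imaginary for
$\varepsilon=1$ and real for $\varepsilon=-1$, so
$M_c(-\lambda)=\varepsilon\overline{M_c(\lambda)}$ on $\mathbb R$. Hence
$|M_c|\leq C_0=\sup\|\Psi\|^2$ on the whole real axis.

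Let $\rho_\lambda$ be the spectral measure of $|Q|/\lambda$ in $\Psi_\lambda$.
Let $\chi$ be a real radial Schwartz function whose Fourier transform
$\hat\chi(|q|)$ has modulus at most one. By (c), $H=\int\chi(c)M_c\,dc$ is
entire of type at most $\tau$. For $\lambda>0$ it equals
$\int\hat\chi\,d\rho_\lambda$, and
$H(-\lambda)=\varepsilon\overline{H(\lambda)}$. So $|H|\leq C_0$ on
$\mathbb R$, and Bernstein's inequality (c) gives $|H'|\leq\tau C_0$. Taking the
supremum over $\chi$, we obtain in the total variation norm
\begin{equation}\label{TV}
\|\rho_\lambda-\rho_{\lambda'}\|\leq\tau C_0\,|\lambda-\lambda'|
\qquad(\lambda,\lambda'>0).
\end{equation}
Consequently all $\rho_\lambda$ are absolutely continuous with respect to one
finite measure $\rho=\sum2^{-l}\rho_{\lambda_l}$, where $(\lambda_l)$ is dense
in $(0,\infty)$. If $Z\subset(0,\infty)$ is a Borel set of Lebesgue measure
zero, Fubini's theorem gives $\rho(Z/\lambda)=0$ for almost all $\lambda$. So
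the weight $\rho_\lambda(Z/\lambda)$ of $Z$ for $|Q|$ in $\Psi_\lambda$ vanishes
almost everywhere on each ray. Integration over $\partial V^+$ proves (C).

The example in \cite{LMR} shows that (C) is sharp: without the
Bisognano-Wichmann property, continuous Pauli-Lubanski spectrum does occur. Only
discrete and singular spectrum are excluded by locality alone.

The exponent $1/2$ has a simple origin. At energy $\lambda$ a null rotation
multiplies the wave function by a phase of order $\kappa/\lambda$, which
displaces the particle by a distance of order $\kappa/\lambda^2$. A tail
$e^{-h(r)}$ therefore suppresses soft momenta as in \eqref{IR}, and localization
on a half-line limits this suppression through the logarithmic integral.

We have not considered sets with empty interior, or anyons in $d=3$. The
convexity of $h$ was used only in the impossibility proofs. Whether
string-localized infinite spin fields can interact is not decided by these
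results. By (P4), however, the need for a string does not prevent them from
being almost local.

\section*{Appendix: Modular localization}

We follow \cite{BGL}, with the twist for fermions as in \cite{LMR}. Let $j$ be
the reflection of the coordinates $x^0$ and $x^{d-1}$, and let $g\mapsto g^j$ be
the lift to $\mathcal L$ of conjugation by $j$. In a finite dimensional
representation it is conjugation by $\Lambda(i\pi)$. It fixes
${\rm Spin}(d-2)$ and $\Lambda(t)$, and sends $T_c$ to $T_{-c}$. Hence
$(J\psi)(g)=\overline{\psi(g^j)}$ is an antiunitary involution of $\mathcal H$
with $JU(a,\Lambda)J=U(ja,\Lambda^j)$. Define $\Delta$ by
$\Delta^{it}=U(\Lambda(-2\pi t))$. A vector $\psi$ is in the domain of
$\Delta^{1/2}$ exactly if $U(\Lambda(t))\psi$ extends continuously to
$0\leq{\rm Im}\,t\leq\pi$ and analytically inside. The value at $i\pi$ is then
$\Delta^{1/2}\psi$. Put
\[
\mathcal K(W_0)=\{\psi:\Delta^{1/2}\psi=J\psi\},\qquad
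\mathcal K(\Lambda W_0+a)=U(a,\Lambda)\mathcal K(W_0),\qquad
\mathcal K(G)=\bigcap_{W\supset G}\mathcal K(W),
\]
where the empty intersection is $\mathcal H$. This is consistent because the
stabilizer of $W_0$ commutes with $J$ and $\Delta$. Changing the phase of $J$
multiplies all these spaces by a common phase and does not affect (B).

The rotation $R$ by $\pi$ in the $(1,d-1)$-plane maps $W_0$ onto the opposite
wedge $W_0'$. It reverses the boosts, and $R^j=R^{-1}$ gives
$U(R)JU(R)^{-1}=\varepsilon J$. So $\Delta^{-1/2}\psi'=\varepsilon J\psi'$ for
$\psi'\in\mathcal K(W_0')$. For $\psi\in\mathcal K(W_0)$ it follows that
\begin{equation}\label{twist}
\langle\psi',\psi\rangle=\langle\Delta^{-1/2}\psi',\Delta^{1/2}\psi\rangle
=\varepsilon\langle J\psi',J\psi\rangle=\varepsilon\langle\psi,\psi'\rangle .
\end{equation}
By covariance the same holds for any two opposite wedges.

Space-like separated open convex sets $G_1,G_2$ lie in opposite wedges
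\cite{TW}. Indeed, separating $G_1-G_2$ from $\mp\overline{V^+}$ gives
$y_1,y_2\in\overline{V^+}$ with $y_2\cdot x<0<y_1\cdot x$ on $G_1-G_2$. The
future null vectors $\ell=y_1-\alpha y_2$ and $\ell'=y_2-\alpha'y_1$ in their
span have $\alpha,\alpha'\geq0$ and obey the same inequalities. They define the
required wedge \eqref{wedge}.

The classical results used above are the following.
\begin{itemize}
\item[(a)] If a bounded analytic function on a half-plane is not identically
zero, the logarithm of the modulus of its boundary value is integrable on
bounded intervals \cite{Koo}.
\item[(b)] Let $m_n>0$ be logarithmically convex with
$\int_1^\infty r^{-2}\log\sup_n(r^n/m_n)\,dr=\infty$. A smooth function on
$\mathbb R$ with $|H^{(n)}|\leq Cm_n$ for all $n$ that vanishes to infinite
order at one point is zero (Denjoy-Carleman, \cite{Rud}, Theorem 19.11).
\item[(c)] An entire function of exponential type at most $\tau$ with
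$|H|\leq C$ on $\mathbb R$ satisfies $|H(z)|\leq Ce^{\tau|{\rm Im}\,z|}$, and
$|H'|\leq\tau C$ on $\mathbb R$ \cite{Boas}.
\item[(d)] A smooth solution of the wave equation that vanishes to infinite
order on a time-like segment vanishes in the double cone spanned by that segment
(Asgeirsson's lemma, see \cite{Ar}).
\end{itemize}

\end{document}
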